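\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\vir}{\mathfrak{vir}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ha}{\mathsf{a}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ker}{Ker}

\title{A Short Proof of the Virasoro Module Structure\\
of SLE Local Martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
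Kyt\"ol\"a proved that the local martingales of an SLE variant, with any
number of curves and marked points, form a module for the Virasoro algebra.
We give a short elementary proof, for the same operators on the same space of
functions. The two commutation relations behind the result follow from one
lemma on Laurent series in a single variable. Its point is that a nonzero
polynomial in a hydrodynamically normalized map cannot vanish at infinity.
We also give a brief verification of the Coulomb gas formulas for the SLE state.
\end{abstract}

\section{Introduction}

Schramm \cite{Schramm} obtained conformally invariant random curves by driving
the Loewner equation with Brownian motion. Variants of his process, the
Schramm--Loewner evolution (SLE), grow several curves at once and let them
interact with further marked points. A computation with such a process usually
starts from a local martingale, and conformal field theory predicts a symmetry
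that turns one local martingale into another.

Bauer and Bernard \cite{BB1} exhibited this symmetry for chordal SLE, whose
polynomial local martingales form a Virasoro module. Kyt\"ol\"a \cite{K}
established it for general variants. His theorem rests on two identities,
\[
[\sL_n,\sL_m]=(n-m)\sL_{n+m}+\frac{c}{12}(n^3-n)\delta_{n+m,0},
\qquad
[\sL_n,\sA_I]=q_n\sA_I .
\]
Here the $\sL_n$ are explicit differential operators in the marked points and
the coefficients of the Loewner map, $\sA_I$ computes the drift due to the
$I$th curve, and $q_n$ is a polynomial.

We know of three routes to results of this kind. The appendix of \cite{K}
verifies both identities term by term, using iterated residues of formal
distributions in several variables and changes of expansion by formal delta
functions. For chordal SLE, Bauer and Bernard use a Borel--Weil construction
\cite{BB1}, or else exponentiate a subalgebra of the Virasoro algebra and
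compute its adjoint action \cite{BB2}. Dub\'edat
\cite[Sections 4 and 5.4.4]{D} explains and generalizes the result by means of
commuting Virasoro representations at different points of a Riemann surface.
This requires Virasoro uniformization and the determinant line bundle.

The proof below uses the chain rule, Taylor's formula for a polynomial and
It\^o's formula. We characterize the vector fields in $\sL_n$ and $\sA_I$ by
one linear relation, which is preserved by commutators. Normalization at
infinity then identifies each commutator. In particular, the derivatives of the
residue formulas with respect to the Loewner coefficients, which account for
most of the work in \cite{K}, never have to be computed. No result of the papers
above is used in the proof of the main theorem.

The ingredients have a history. The vector fields are analogues at infinity of
those of Kirillov and Yuriev \cite{KY}, and the Schwarzian correction is due to
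Neretin; see \cite{AN}. Their two descriptions in \eqref{eq:two} have
counterparts in \cite{AN,BB1}. Comparing polynomial parts of Laurent series is a
standard device for integrable hierarchies; see \cite{TTZ} for the link of these
with the Loewner equation and \cite{BBKM} for a related Witt algebra of
symmetries. Equation \eqref{eq:key} is a linearized, formal version of the
coordinate change formula of Lawler, Schramm and Werner \cite[Section 5]{LSW}.
What we contribute is the derivation of the whole theorem from
Lemma~\ref{lem:main}.

Section~\ref{sec:sle} defines the processes and Section~\ref{sec:prologue}
describes the idea informally. The theorem is stated and proved in
Section~\ref{sec:module}. Section~\ref{sec:coulomb}, which is not needed for it,
treats the two Coulomb gas theorems of \cite{K}.

\section{Schramm--Loewner evolutions}\label{sec:sle}

We work in the setting of \cite{K}. There are $N$ growing points
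$x_1,\dots,x_N$ and $M$ passive points $x_{N+1},\dots,x_{N+M}$. The index $I$
runs over the growing points, the indices $J,K$ run over all points, and
$\partial_J=\partial/\partial x_J$. Let $\Omega\subset\bR^{N+M}$ be the set of
configurations of distinct points in a given order.

Fix $\kappa>0$ and $\kappa_I\in\{\kappa,16/\kappa\}$, and put
$h_I=(6-\kappa_I)/(2\kappa_I)$. The weights $h_J\in\bR$ of the passive points
are arbitrary. The central charge
\[
c(\kappa)=\frac{(3\kappa-8)(6-\kappa)}{2\kappa}
=13-\frac{3\kappa}{2}-\frac{24}{\kappa}
\]
is unchanged by $\kappa\mapsto16/\kappa$, so $c(\kappa)=(3\kappa_I-8)h_I$ for
every $I$. A \emph{partition function} is a smooth function $Z>0$ on $\Omega$
with $\sD_IZ=0$ for all $I$, where
\[
\sD_I=\frac{\kappa_I}{2}\partial_I^2+\sum_{J\ne I}
\Big(\frac{2}{x_J-x_I}\partial_J-\frac{2h_J}{(x_J-x_I)^2}\Big).
\]
Given continuous martingales $A^1,\dots,A^N$ with vanishing cross variations,
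the SLE variant is defined by $X_0\in\Omega$, $g_0(z)=z$ and
\begin{align*}
\ud X^J_t&=\sum_{I\ne J}\frac{2\,\ud\langle A^I\rangle_t}{X^J_t-X^I_t}
+\mathbf 1_{J\le N}\Big(\sqrt{\kappa_J}\,\ud A^J_t
+\kappa_J\frac{\partial_JZ}{Z}(X_t)\,\ud\langle A^J\rangle_t\Big),\\
\ud g_t(z)&=\sum_I\frac{2\,\ud\langle A^I\rangle_t}{g_t(z)-X^I_t}.
\end{align*}
All processes are considered before a stopping time no later than the first
collision of two points. At infinity,
$g_t(z)=z+\sum_{l\le-2}g_l(t)z^{1+l}$.

\section{Prologue: moving the map and the points together}\label{sec:prologue}

This section is motivation only. Let $f(z)=z+O(z^{-1})$ be a Loewner map, and
deform the $z$-plane near infinity by a vector field $v(z)\partial_z$. In the
coordinate $w=f(z)$ this field is the sum of a polynomial part
$p(w)\partial_w$ and a part of order $1/w$. The second part can be absorbed in a
change of $f$. The first moves the marked points. Under the combined deformation,
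$f(z)$ has velocity $p(f(z))$ and $x_J$ has velocity $p(x_J)$.

The commutator of two such deformations again moves $f(z)$ and all the $x_J$ by
a common polynomial, and normalization at infinity leaves only one choice for
it. Loewner growth is a deformation of the same sort, with $v=0$ and with
$2/(w-x_I)$ in place of $p$. The same reasoning therefore applies to it, once
the pole at $x_I$ has been separated off.

\section{The Virasoro module of local martingales}\label{sec:module}

\subsection{Functions of SLE data and the main theorem}

Let $f(z)=z+\sum_{l\le-2}f_lz^{1+l}$, where the $f_l$ are indeterminates, and set
\[
\sP=\bC[x_1,\dots,x_{N+M},f_{-2},f_{-3},\dots]\ \subset\
\sF=C^\infty(\Omega;\bC)[f_{-2},f_{-3},\dots].
\]
A \emph{series} is a formal Laurent series at infinity with coefficients in
$\sP$, so it has finitely many positive powers. A prime is the derivative in the
series variable, and $\Res$ extracts the coefficient of its power $-1$. We always
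expand $1/(s-t)$ and its powers in nonnegative powers of $t$. The Schwarzian
derivative is $Sf=f'''/f'-\frac32(f''/f')^2$.

A \emph{vector field} is an operator
$E=\sum_Je_J\partial_J+\sum_{l\le-2}e_l\,\partial/\partial f_l$ with coefficients
in $\sP$. It acts on $\sF$, and it acts on series coefficient by coefficient. It
is determined by the polynomials $Ex_J$ and the series $Ef=\sum_le_lz^{1+l}$,
which can be any series of order $O(z^{-1})$. Define the Loewner vector field
$\Lambda_I$ and the drift operator $\sA_I$ by
\[
\Lambda_Ix_J=0,\qquad \Lambda_If=\frac{2}{f-x_I},\qquad \sA_I=\sD_I+\Lambda_I .
\]
For $n\in\bZ$ and parameters $c,\delta_J\in\bC$, the operators of \cite{K} are
\begin{equation}\label{eq:def}
\begin{split}
\sL_n=\Res_\zeta\zeta^{1-n}\Big\{&\frac{c}{12}Sf(\zeta)
-f'(\zeta)^2\sum_{l\le-2}\Res_z\frac{z^{-2-l}}{f(z)-f(\zeta)}\,
\frac{\partial}{\partial f_l}\\
&+f'(\zeta)^2\sum_J\Big(\frac{1}{f(\zeta)-x_J}\,\partial_J
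+\frac{\delta_J}{(f(\zeta)-x_J)^2}\Big)\Big\}.
\end{split}
\end{equation}
We give $x_J$ degree $1$ and $f_l$ degree $-l$.

\begin{theorem}[Kyt\"ol\"a]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] For all $c,\delta_J\in\bC$ the operators $\sL_n$ on $\sF$ satisfy
\[
[\sL_n,\sL_m]=(n-m)\sL_{n+m}+\frac{c}{12}(n^3-n)\delta_{n+m,0}.
\]
\item[(ii)] For $\eta\in\sF$, the It\^o drift of $\eta(X_t,g_t)/Z(X_t)$ is
\[
\frac{1}{Z(X_t)}\sum_I(\sA_I\eta)(X_t,g_t)\,\ud\langle A^I\rangle_t .
\]
In particular this process is a local martingale if
$\eta\in\bigcap_I\Ker\sA_I$.
\item[(iii)] If $c=c(\kappa)$ and $\delta_J=h_J$ for all $J$, then
\[
[\sL_n,\sA_I]=q_n\sA_I,\qquad
q_n=-2\Res_\zeta\frac{\zeta^{1-n}f'(\zeta)^2}{(f(\zeta)-x_I)^2}.
\]
The polynomial $q_n$ is homogeneous of degree $-n$, and is zero for $n>0$.
\item[(iv)] For these parameters $\bigcap_I\Ker\sA_I$ is a Virasoro submodule of
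$\sF$, and it contains the submodule $\sM$ generated by $Z$. We have
$\sL_nZ=0$ for $n\ge2$, and $\sM$ is spanned by the vectors
$\sL_{n_1}\cdots\sL_{n_k}Z$ with $k\ge0$ and $n_1\le\dots\le n_k\le1$. If $Z$ is
translation invariant, then $\sL_1Z=0$. If $Z$ is homogeneous of degree
$\Delta$, then $\sL_0Z=(\Delta+\sum_Jh_J)Z$. If both hold, $\sM$ is a highest
weight module with highest weight vector $Z$.
\end{enumerate}
\end{theorem}

This collects Propositions 4.1 and 4.4, Lemma 4.3 and their corollaries in
\cite{K}. The two propositions are (i) and (iii) written for the generating
function $\sum_n\zeta^{-2-n}\sL_n$.

\subsection{Formal series and variations}

Write a series $a(w)$ as $a_++a_-$, with $a_+$ a polynomial and
$a_-=O(w^{-1})$, and put $[a,b]=ab'-a'b$. Since $f^k=z^k+O(z^{k-2})$, the
substitution $a\mapsto a(f)$ is a bijection from series in $w$ to series in $z$,
and it preserves leading terms. We have
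\begin{equation}\label{eq:res}
\Res a(f)f'=\Res a,\qquad
\Res_w\frac{a(w)}{w-x}=a_+(x),\qquad
\Res_w\frac{a(w)}{y-w}=a_-(y).
\end{equation}
The first formula holds because $a$ is a derivative plus a multiple of $1/w$,
and $\Res f'/f=1$. The other two come from the geometric series.

To $v\in\bC[z,z^{-1}]$ we attach the series $V(w)$ and the polynomial $\sigma_v$
given by
\[
V(f)=vf',\qquad \sigma_v=\Res v\,Sf .
\]
Neither involves the variables $x_J$. A \emph{variation} is a triple $(E,v,a)$,
consisting of a vector field, an element of $\bC[z,z^{-1}]$ and a series in $w$,
such that
\begin{equation}\label{eq:var}
Ef+vf'=a(f).
\end{equation}

\begin{lemma}\label{lem:main}
Let $(E,u,a)$ and $(F,v,b)$ be variations. Then
\begin{enumerate}
\item[(a)] $b_+=V_+$;
\item[(b)] $\big([E,F],\,[u,v],\,Eb-Fa+[a,b]\big)$ is a variation;
\item[(c)] $E\sigma_v=\sigma_{[u,v]}-\Res u'''v+\Res a'''V$.
\end{enumerate}
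\end{lemma}

\begin{proof}
(a) We have $(b-V)(f)=Ff=O(z^{-1})$, so $b-V=O(w^{-1})$.

(b) The derivations $\hat E=E+u\partial_z$ and $\hat F=F+v\partial_z$ have
commutator $[E,F]+[u,v]\partial_z$. By the chain rule,
$\hat E\hat Ff=\hat E(b(f))=(Eb+ab')(f)$. Now subtract the corresponding
formula for $\hat F\hat Ef$.

(c) Modulo $\eps^2$, the relation $Ef+uf'=a(f)$ says that
\[
(f+\eps Ef)\circ(\id+\eps u)=(\id+\eps a)\circ f .
\]
Take Schwarzians, using $S(\phi\circ\psi)=(S\phi\circ\psi)\psi'^2+S\psi$ and
$S(\id+\eps u)=\eps u'''$. The coefficient of $\eps$ gives
\[
E(Sf)+u(Sf)'+2u'Sf+u'''=a'''(f)f'^2 .
\]
Multiply by $v$ and take the residue. After an integration by parts, the second
and third terms give $-\sigma_{[u,v]}$. The right side gives $\Res a'''V$ by
\eqref{eq:res}.
\end{proof}

The marked points obey the same rule as in (b). For $a(w)$ rational, with no
pole at $x_J$, put
\[
\pi_J(a)=a(x_J)\partial_J+\delta_Ja'(x_J).
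\]
Then $[\pi_J(a),\pi_J(b)]=\pi_J([a,b])$ whenever the coefficients of $a,b$ do not
involve $x_J$, because $[a,b]'=ab''-a''b$. Let $\pi$ be the sum of the $\pi_J$
over some set of points. If these points and their derivatives occur neither in
$E,F$ nor in the coefficients of $a,b$, it follows that
\begin{equation}\label{eq:points}
[E+\pi(a),\,F+\pi(b)]=[E,F]+\pi\big(Eb-Fa+[a,b]\big).
\end{equation}

\subsection{The representation of $\vir$ on $\sF$}

Let $V_n$ and $\sigma_n$ be attached to $v_n=z^{1-n}$, and put $p_n=(V_n)_+$.
Let $D_n$ be the vector field with $D_nx_J=0$ and $D_nf=-(V_n)_-(f)$. Since
$V_n(f)=v_nf'$, both
\begin{equation}\label{eq:two}
(D_n,\,v_n,\,p_n)\qquad\text{and}\qquad\big(D_n,\,0,\,-(V_n)_-\big)
\end{equation}
are variations. Substituting
$\zeta^{1-n}f'(\zeta)^2=V_n(f(\zeta))f'(\zeta)$ in \eqref{eq:def} and using
\eqref{eq:res}, we obtain
\begin{equation}\label{eq:L}
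\sL_n=D_n+\sum_J\pi_J(p_n)+\frac{c}{12}\sigma_n .
\end{equation}
In the same way $q_n=-2p_n'(x_I)$.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By Lemma~\ref{lem:main}(b), $\big([D_n,D_m],(n-m)v_{n+m},b\big)$ is a
variation, where $b=D_np_m-D_mp_n+[p_n,p_m]$. As $b$ is a polynomial,
Lemma~\ref{lem:main}(a) forces $b=(n-m)p_{n+m}$. Then \eqref{eq:var} gives
$[D_n,D_m]=(n-m)D_{n+m}$, and \eqref{eq:points} proves (i) for $c=0$.

The remaining term of $[\sL_n,\sL_m]$ is
$\frac{c}{12}(D_n\sigma_m-D_m\sigma_n)$. Apply Lemma~\ref{lem:main}(c), using
the first variation in \eqref{eq:two} for $D_n$ and the second for $D_m$:
\begin{align*}
D_n\sigma_m&=(n-m)\sigma_{n+m}+(n^3-n)\delta_{n+m,0}+\Res p_n'''V_m,\\
D_m\sigma_n&=-\Res(V_m)_-'''\,V_n=\Res V_n'''\,(V_m)_- .
\end{align*}
A product of two polynomials, or of two series of order $O(w^{-1})$, has no
residue. So the last residues in both lines equal $\Res p_n'''(V_m)_-$, and they
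cancel in the difference.
\end{proof}

\subsection{Local martingales}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
The Loewner equation says that
$\ud g_l=\sum_I(\Lambda_If_l)(X_t,g_t)\,\ud\langle A^I\rangle_t$. By It\^o's
formula, the drift of $\varphi(X_t,g_t)$ for $\varphi\in\sF$ is therefore
$\sum_I(\sG_I\varphi)(X_t,g_t)\,\ud\langle A^I\rangle_t$, where
\[
\sG_I=\frac{\kappa_I}{2}\partial_I^2+\kappa_I\frac{\partial_IZ}{Z}\partial_I
+\sum_{J\ne I}\frac{2}{x_J-x_I}\partial_J+\Lambda_I .
\]
The Leibniz rule gives
\begin{equation}\label{eq:leibniz}
\sA_I(Z\varphi)=Z\,\sG_I\varphi+\varphi\,\sD_IZ=Z\,\sG_I\varphi .
\end{equation}
Take $\varphi=\eta/Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Write $x,\partial,h,\Lambda,p$ for $x_I,\partial_I,h_I,\Lambda_I,p_n$. With
$\ell(w)=2/(w-x)$ and $\pi=\sum_{J\ne I}\pi_J$, we have
\begin{align*}
\sA_I&=\tfrac{\kappa_I}{2}\partial^2+\sB,
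& \sB&=\Lambda+\pi(\ell),\\
\sL_n&=E+\pi(p)+hp'(x)+\tfrac{c}{12}\sigma_n,
& E&=D_n+p(x)\partial .
\end{align*}
Both $(E,v_n,p)$ and $(\Lambda,0,\ell)$ are variations. By
Lemma~\ref{lem:main}(b), so is $([E,\Lambda],0,b)$, where
\[
b=E\ell-\Lambda p+[p,\ell]
=-2\,\frac{p(w)-p(x)}{(w-x)^2}-\frac{2p'(w)}{w-x}-\Lambda p .
\]
Taylor's formula at $w=x$ turns this into $b=-2p'(x)\ell-r-\Lambda p$, with the
polynomial
\[
r(w)=\sum_{k\ge2}\frac{2(k+1)}{k!}\,p^{(k)}(x)(w-x)^{k-2}
=3p''(x)+\tfrac43p'''(x)(w-x)+\cdots .
\]
Lemma~\ref{lem:main}(a) says that $b_+=0$. Hence
\begin{equation}\label{eq:key}
\Lambda p=-r,\qquad b=-2p'(x)\,\ell .
\end{equation}
Thus $[E,\Lambda]$ sends $f$ to $b(f)=-2p'(x)\Lambda f$, sends $x$ to
$-(\Lambda p)(x)=3p''(x)$, and kills the other $x_J$. That is,
$[E,\Lambda]=-2p'(x)\Lambda+3p''(x)\partial$, and \eqref{eq:points} gives
\[
[E+\pi(p),\,\sB]=-2p'(x)\sB+3p''(x)\partial .
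\]
Next, $\Lambda(p'(x))=-r'(x)=-\frac43p'''(x)$. By Lemma~\ref{lem:main}(c) and
\eqref{eq:res}, we also have
$\Lambda\sigma_n=\Res\ell'''V_n=-\Res\ell\,V_n'''=-2p'''(x)$. So
\[
\big[hp'(x)+\tfrac{c}{12}\sigma_n,\,\sB\big]
=\big(\tfrac43h+\tfrac{c}{6}\big)p'''(x).
\]
Finally, the only term of \eqref{eq:L} that involves $x$ is
$p(x)\partial+hp'(x)$, so
\[
\big[\sL_n,\tfrac{\kappa_I}{2}\partial^2\big]
=-\tfrac{\kappa_I}{2}\big(2p'(x)\partial^2+(1+2h)p''(x)\partial+hp'''(x)\big).
\]
The sum of the last three displays is
\[
[\sL_n,\sA_I]=-2p'(x)\sA_I+\frac{6-\kappa_I-2\kappa_Ih}{2}\,p''(x)\partial
+\frac{c-(3\kappa_I-8)h}{6}\,p'''(x).
\]
Both fractions vanish by the choice of $h$ and $c$, and $-2p'(x)=q_n$.

If $\zeta$ is given degree $1$, the series whose residue defines $q_n$ is
homogeneous of degree $-1-n$. So the polynomial $q_n$ has degree $-n$, and it
vanishes for $n>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iv)]
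By (iii), $\sA_I\sL_n=(\sL_n-q_n)\sA_I$, so $\sL_n$ preserves $\Ker\sA_I$. This
kernel contains $Z$, since $\sD_IZ=\Lambda_IZ=0$.

Since $f=z+O(z^{-1})$ and $f'=1+O(z^{-2})$, we have $p_0=w$, $p_1=1$ and $p_n=0$
for $n\ge2$. Since $Sf=O(z^{-4})$, we have $\sigma_n=0$ for $n\ge0$. Also
$D_nZ=0$. Hence \eqref{eq:L} gives
\[
\sL_0Z=\sum_J(x_J\partial_J+h_J)Z,\qquad
\sL_1Z=\sum_J\partial_JZ,\qquad
\sL_nZ=0\quad(n\ge2).
\]
The claims about $\sL_1Z$ and $\sL_0Z$ follow, the latter by Euler's identity.
The spanning set is obtained by reordering products with (i).
\end{proof}

\subsection{An example}

For $n=-2$ one finds $p_{-2}=w^3-4f_{-2}w-5f_{-3}$ and $\sigma_{-2}=-6f_{-2}$.
As $\Lambda f_{-2}=2$ and $\Lambda f_{-3}=2x$, we get
$\Lambda p_{-2}=-18x-8(w-x)$, in agreement with \eqref{eq:key}. For chordal SLE
we have $N=1$, $M=0$, $Z=1$ and $g_{-2}(t)=2t$. Then
$\sL_{-2}Z=3h_1(x_1^2-\frac{\kappa}{2}f_{-2})$, which gives the martingale
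$3h_1(X_t^2-\kappa t)$.

\section{Coulomb gas constructions of SLE states}\label{sec:coulomb}

Theorems 5.2 and 5.4 of \cite{K} give local martingales with values in a Fock
space. We include a proof for completeness. It follows the strategy of \cite{K},
and is shortened by collecting the modes in a generating function.

\subsection{Preliminaries}

Let all $\kappa_I=\kappa$, and put
$\alpha_0=\frac{\sqrt\kappa}{4}-\frac{1}{\sqrt\kappa}$. Give each point a charge
$\alpha_J$ and the weight $h_J=\alpha_J^2-2\alpha_0\alpha_J$, where
$\alpha_I=1/\sqrt\kappa$ at the growing points. The completed Fock space is
$\bC[[\ha_{-1},\ha_{-2},\dots]]$, with $\ha_{-n}$ of degree $n$. On it we set
$\ha_0=2\sum_J\alpha_J$, $\ha_n=2n\,\partial/\partial\ha_{-n}$ for $n>0$, and
\[
L_k=\frac14\sum_{n\in\bZ}{:}\ha_{k-n}\ha_n{:}-\alpha_0(k+1)\ha_k ,
\]
where the colons put the larger index on the right. Define
\[
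H=\prod_{J<K}(x_J-x_K)^{2\alpha_J\alpha_K},\qquad
U=\exp\Big(\sum_J\alpha_J\sum_{n\ge1}\frac{x_J^n}{n}\,\ha_{-n}\Big),
\]
with any branch of $H$. The product $HU$ is the composition of vertex operators
applied to the vacuum.

The statement involves the operator $G_f$ constructed by Bauer and Bernard
\cite{BB2}. It is the element of the graded completion of the enveloping algebra
of the $L_k$, $k<0$, with coefficients polynomial in the $f_l$, that satisfies
$G_{\id}=1$ and
\begin{equation}\label{eq:G}
\frac{\partial G_f}{\partial f_l}
=-G_f\sum_{k\le-2}\Res\big(z^{1+l}f'f^{-2-k}\big)L_k .
\end{equation}
(The terms with $k>l$ are zero.) Statements about Fock space vectors are meant
coefficient by coefficient.

\subsection{Application to SLE$_\kappa(\rho)$ and multiple SLEs}

\begin{theorem}[Kyt\"ol\"a]
\leavevmode
\begin{enumerate}
\item[(i)] $\sA_I(H\,G_fU)=0$. In particular $G_{g_t}U(X_t)$ is a local
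martingale for SLE$_\kappa(\rho_1,\dots,\rho_M)$, which is the variant with
$N=1$, $\alpha_{1+k}=\rho_k/(2\sqrt\kappa)$ and $Z=|H|$.
\item[(ii)] Let $M=0$. Include in $H$, $U$ and $\ha_0$ further complex points
$w_1,\dots,w_L$ of charge $-2/\sqrt\kappa$. Integrate them over closed contours
$\Gamma$, locally independent of the $x_I$ and avoiding coincident points, on
which $H$ is single valued. Then
$\Psi=\int_\Gamma H\,G_fU\,\ud w_1\cdots\ud w_L$ satisfies $\sA_I\Psi=0$ for all
$I$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Put $x=x_I$ and $s_J=1/(x-x_J)$. Primed sums omit the index $I$. We have
$\partial_IH/H=\frac{2}{\sqrt\kappa}\sum'\alpha_Js_J$ and
$s_J-s_K=(x_J-x_K)s_Js_K$. These give
\[
\frac{\sD_IH}{H}=2\Big(\sideset{}{'}\sum_J\alpha_Js_J\Big)^2
-4\sideset{}{'}\sum_{J<K}\alpha_J\alpha_Ks_Js_K
-\sideset{}{'}\sum_J(4\alpha_0\alpha_J+2h_J)s_J^2=0 .
\]
By \eqref{eq:leibniz}, with $H$ in place of $Z$, it remains to show that
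$\sG_I(G_fU)=0$. Let $T=\sum_{k\le-2}x^{-2-k}L_k$. From \eqref{eq:G} and
\eqref{eq:res},
\[
\Lambda_IG_f=-G_f\sum_{k\le-2}\Res_w\frac{2w^{-2-k}}{w-x}\,L_k=-2G_fT .
\]
So we need $\sG_IU=2TU$. With $j(x)=\sum_{n\ge1}\ha_{-n}x^{n-1}$ we have
$\partial_JU=\alpha_Jj(x_J)U$, and therefore
\[
\sG_IU=\Big(\tfrac12j(x)^2+\tfrac{\sqrt\kappa}{2}j'(x)
+2\sideset{}{'}\sum_J\alpha_J\frac{j(x)-j(x_J)}{x-x_J}\Big)U .
\]
On the other hand, the definition of $L_k$ gives
\[
2T=\tfrac12j(x)^2+2\alpha_0j'(x)
+\sum_{m\ge2}\sum_{n=0}^{m-2}x^{m-2-n}\ha_{-m}\ha_n .
\]
For $n\ge0$ we have $\ha_nU=2\sum_J\alpha_Jx_J^n\,U$. So the double sum acts on
$U$ as multiplication by
$2\alpha_Ij'(x)+2\sum'\alpha_Js_J\big(j(x)-j(x_J)\big)$. Since
$2\alpha_0+2\alpha_I=\sqrt\kappa/2$, the two expressions agree. The local
martingale property follows from Theorem~\ref{thm:main}(ii).

(ii) The computation in (i) is valid for complex points. The points $w_R$ have
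weight $1$, so the terms they contribute to the operator in (i) are total
derivatives. With $\sA_I$ now acting only on $x_1,\dots,x_N$ and the $f_l$, we get
\[
\sA_I(H\,G_fU)=-\sum_{R=1}^L\frac{\partial}{\partial w_R}
\Big(\frac{2H\,G_fU}{w_R-x_I}\Big).
\]
The integral of the right side over $\Gamma$ is zero.
\end{proof}

The degree zero component of (ii) shows that
$Z=\int_\Gamma H\,\ud w_1\cdots\ud w_L$ satisfies $\sD_IZ=0$. Whenever a
constant multiple of $Z$ is positive, $\Psi/Z$ is thus a local martingale for the
corresponding multiple SLE. As in \cite{K}, positivity is not asserted.

\section{Conclusions}

The Virasoro generators and Loewner growth both come from solutions of
\eqref{eq:var}. These solutions are closed under commutators, and their
polynomial parts are fixed by the normalization at infinity. Together with the
chain rule for the Schwarzian, this gives both commutation relations. The
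number of curves and marked points plays no role, because each point enters
through \eqref{eq:points}. The values of $h_I$ and $c$ are used only to cancel
the coefficients of $p''$ and $p'''$ at the growing point.

\end{document}
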